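\documentclass[leqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp bounds for second order Littlewood-Paley operators]{An elementary proof of the sharp bounds for the second order Littlewood-Paley operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bakas states that the Littlewood-Paley operator associated with $E_2=\{\pm(2^k-2^l): k,l\in\Z,\ k>l\}$ has norm comparable to $(p-1)^{-2}$ on $L^p(\R)$ for $1<p\le 2$. We give a short self-contained proof. It uses one Calder\'on-Zygmund decomposition, in which the bad functions are obtained by replacing the rough frequency cut-offs by trapezoids. The same method yields the sharp $A_2$ estimate.
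\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For an interval $I\subset\R$, let $P_I$ be the Fourier projection onto $I$. The second order lacunary set $E_2=\{\pm(2^k-2^l): k,l\in\Z,\ k>l\}$ divides the line into the intervals
$$ I^+_{k,l}=[2^k-2^l,\,2^k-2^{l-1}),\qquad I^-_{k,l}=[-2^k+2^{l-1},\,-2^k+2^l)\qquad (k>l). $$
We denote this collection by $\I$ and consider the Littlewood-Paley operator
$$ Sf=S_{\I_{E_2}}f:=\Big(\sum_{I\in\I}|P_If|^2\Big)^{1/2}. $$
By a theorem of P. Sj\"ogren and P. Sj\"olin \cite{SS}, $S$ is bounded on $L^p(\R)$ for $1<p<\infty$. For the classical operator, associated with $\{\pm2^k\}_{k\in\Z}$, J. Bourgain \cite{Bourgain} found that the norm has order $(p-1)^{-3/2}$ as $p\to1^+$. The second order case was settled by O. Bakas \cite{Bakas}, and the purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Bakas]\label{p-p}
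For $1<p\le2$ one has, with absolute implied constants,
$$ \|S\|_{L^p(\R)\to L^p(\R)}\sim (p-1)^{-2}. $$
\end{theorem}

The difficulty lies in the upper estimate. In \cite{Bakas} it is extrapolated from a weighted inequality. That inequality is proved by applying A. K. Lerner's weighted form \cite{Lerner} of the Chang-Wilson-Wolff inequality \cite{CWW} twice, and then using the sharp $A_2$ bound for the maximal Hilbert transform. A second approach, through endpoint estimates, originates in the work of T. Tao and J. Wright \cite{TW} and was extended to all orders by Bakas, V. Ciccone, I. Parissis and M. Vitturi \cite{BCPV}; see also \cite{BP}. It depends on a square function characterisation of $L\log^{\sigma}L$ which is dual to the Chang-Wilson-Wolff inequality. The work closest to ours is that of Bakas, Ciccone, F. Di Plinio, M. Fraccaroli, Parissis and Vitturi \cite{BCDFPV}. They showed that the only arithmetic information needed is the inequality of A. Zygmund and A. Bonami \cite{Bonami} for lacunary Fourier series. To pass from this inequality to the square function, they developed a multi-frequency, multi-scale projection lemma based on Gabor expansions.

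We start from the same inequality, and show that the passage can be made by an explicit computation at a single scale. It leads to the following weak type estimate, which is also a consequence of the results of \cite{BCDFPV}. Marcinkiewicz interpolation then supplies the second factor $(p-1)^{-1}$ in Theorem \ref{p-p}.

\begin{theorem}\label{weak}
Let $1<p\le 2$ and $f\in L^p(\R)\cap L^2(\R)$. Then, for all $\lambda>0$,
$$ \big|\{Sf>(p-1)^{-1}\lambda\}\big|\lesssim \lambda^{-p}\|f\|_p^p . $$
\end{theorem}

The idea is as follows. Suppose that $f$ lives on an interval of length $1$. Replace each $\chi_I$ with $|I|\ge2$ by the inscribed trapezoid with slopes $\pm1$, and discard the other $\chi_I$. The second derivative of a trapezoid consists of four point masses, so the modified square function of $f$ is $O((p-1)^{-1}x^{-2})$ at infinity, by Bonami's inequality. What has been removed from $f$ has frequencies within distance $1$ of $E_2$, so it is controlled in $L^2$ by the same inequality. These two parts of $f$ serve as the bad and the good function.

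This splitting, Lemma \ref{split} below, is the contribution of the present note. The surrounding scheme, in which a smoothing operator takes the place of the averages in the Calder\'on-Zygmund decomposition, is due to X. T. Duong and A. McIntosh \cite{DM} and to S. Blunck and P. C. Kunstmann \cite{BK}; we sum the good functions as in \cite{HM, Auscher}. Decompositions adapted to many frequencies, with good part in $L^2$, go back to F. Nazarov, R. Oberlin and C. Thiele \cite{NOT}. We include a proof of Bonami's inequality, so Theorem \ref{p-p} will depend only on Plancherel's theorem, the Hardy-Littlewood maximal theorem and interpolation. In particular, its proof uses no weights, no earlier Littlewood-Paley inequality and no bound for the Hilbert transform.

The weighted inequality of \cite{Bakas} is thus no longer needed for Theorem \ref{p-p}. It can nevertheless be recovered by adding a standard stopping time argument.

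\begin{theorem}[Bakas]\label{weighted}
Every $A_2$ weight $w$ on $\R$ satisfies $\|S\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^2$.
\end{theorem}

Theorem \ref{weak} is proved in Section \ref{proof_weak} and Theorem \ref{p-p} in Section \ref{proof_p}. Theorem \ref{weighted} is proved in Section \ref{proof_w}, and Section \ref{remarks} treats lacunary sets of other orders.

\subsection*{Notation}
The constants implied by $\lesssim$, $\gtrsim$ and $\sim$ are absolute. Throughout, $1<p\le2$, $p'=p/(p-1)$ and
$$ K=K_p:=(p-1)^{-1}=p'-1\ge1 . $$
We put $e_\xi(x)=e^{2\pi i\xi x}$ and $\widehat f(\xi)=\int_\R fe_{-\xi}$, and $T_m$ is the Fourier multiplier with symbol $m$. For an interval $Q$ with centre $c_Q$, we write $3Q$ for the concentric interval of length $3|Q|$, and
$$ \langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad \langle f\rangle_{p,Q}=\langle|f|^p\rangle_Q^{1/p},\qquad \omega_Q(x)=\Big(1+\frac{|x-c_Q|^2}{|Q|^2}\Big)^{-1}. $$
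The non-centred maximal operator is $M$, and $[w]_{A_2}=\sup_Q\langle w\rangle_Q\langle w^{-1}\rangle_Q$.

The members of $\I$ are dyadic intervals. Their interiors are the components of the complement of the countable closed set $E=E_2\cup\{0\}$, so $\|Sf\|_2=\|f\|_2$. Since $2E=E$, the operator $S$ commutes with dilations by powers of $2$, as well as with translations. Finally, we set
$$ \Lambda:=E\cap\Z=\{2^k-2^l: k,l\ge0\},\qquad \Lambda^*:=\Lambda+[-1,1]. $$

\section{Proof of Theorem \ref{weak}}\label{proof_weak}

We use the following lemma, which is proved in Section \ref{proof_split}.

\begin{lemma}\label{split}
Let $Q$ be a dyadic interval and let $f\in L^2(\R)$ satisfy $\langle f\rangle_{p,Q}\le2$. Then $f\chi_Q=g_Q+b_Q$, where
\begin{equation}\label{good}
\int_\R|g_Q|^2\omega_Q^{-1}\lesssim K^2|Q|
\end{equation}
and
\begin{equation}\label{bad}
Sb_Q\lesssim K\omega_Q\quad\text{on }\R\setminus3Q .
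\end{equation}
\end{lemma}

By homogeneity we may take $\lambda=1$ in Theorem \ref{weak}. Let $Q$ range over the maximal dyadic intervals with $\langle f\rangle_{p,Q}>1$, and let $\Omega$ be their union. Then $\langle f\rangle_{p,Q}\le2$, $|\Omega|\le\|f\|_p^p$, and $|f|\le1$ almost everywhere outside $\Omega$. Write $f=g+b$, where
$$ g=f\chi_{\R\setminus\Omega}+\sum_Qg_Q,\qquad b=\sum_Qb_Q . $$

Let $\|h\|_2=1$. Since $\int|h|^2\omega_Q\lesssim|Q|\inf_QM(|h|^2)$, the Cauchy-Schwarz inequality, \eqref{good} and the weak type $(1,1)$ of $M$ give
$$ \sum_Q\int_\R|g_Qh|\lesssim K\int_\Omega M(|h|^2)^{1/2}\lesssim K\int_0^\infty\min\{|\Omega|,t^{-2}\}\,dt=2K|\Omega|^{1/2}. $$
Hence both series above converge in $L^2$. As $|f|^2\le|f|^p$ outside $\Omega$, we also get $\|g\|_2^2\lesssim K^2\|f\|_p^p$. Now $Sf\le Sg+\sum_QSb_Q$ almost everywhere, so Chebyshev's inequality and \eqref{bad} yield
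$$ |\{Sf>K\}|\le\frac4{K^2}\|g\|_2^2+\sum_Q|3Q|+\frac2K\sum_Q\int_{\R\setminus3Q}Sb_Q\lesssim\|f\|_p^p . $$
This proves Theorem \ref{weak}, given Lemma \ref{split}.

\subsection{Bonami's inequality}
The next lemma is classical \cite{Bonami}. We prove it by the familiar induction based on the uniform smoothness of $L^q$; compare \cite{Rio}.

\begin{lemma}\label{bonami}
If $u\in L^p(\R)$ vanishes outside an interval of length $1$, then
$$ \sup_{t\in\R}\Big(\sum_{n\in\Lambda}|\widehat u(n+t)|^2\Big)^{1/2}\lesssim K\|u\|_p\qquad\text{and}\qquad\|\widehat u\|_{L^2(\Lambda^*)}\lesssim K\|u\|_p . $$
\end{lemma}

\begin{proof}
Put $q=p'$. Let $U,V$ be trigonometric polynomials on $\R/\Z$ such that some translation fixes $U$ and changes the sign of $V$. We claim that
\begin{equation}\label{two-point}
\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2 .
\end{equation}
We may assume $U\ne0$. Then $\Phi(s)=\|U+sV\|_q^q$ is $C^2$, even and convex on $\R$, and hence positive. By H\"older's inequality $\Phi''\le q(q-1)\Phi^{1-2/q}\|V\|_q^2$, so
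$$ (\Phi^{2/q})''\le\tfrac2q\,\Phi^{2/q-1}\Phi''\le2(q-1)\|V\|_q^2 . $$
Since $\Phi'(0)=0$, Taylor's formula gives \eqref{two-point}.

For a trigonometric polynomial $F$, let $F_l$ be the part of $F$ whose frequencies are odd multiples of $2^l$. Translation by $2^{-l-1}$ changes the sign of $F_l$ and fixes $F_j$ for $j>l$. Repeated use of \eqref{two-point} therefore gives
\begin{equation}\label{blocks}
\|F\|_q^2\le|\widehat F(0)|^2+(q-1)\sum_{l\ge0}\|F_l\|_q^2 .
\end{equation}
In particular, $\|F\|_q^2\le K\|F\|_2^2$ when all frequencies of $F$ are powers of $2$. If the frequencies of $F$ lie in $\Lambda$, then $F_l$ has the form
$$ F_l=e_{-2^l}\sum_{k>l}c_ke_{2^k}+e_{2^l}\sum_{k>l}d_ke_{-2^k} . $$
Thus $\|F_l\|_q^2\le2K\|F_l\|_2^2$, and \eqref{blocks} gives $\|F\|_q^2\le2K^2\|F\|_2^2$. The dual of this inequality, applied to $e_{-t}u$, is the first assertion. The second follows by squaring and integrating over $t\in[-1,1]$.
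\end{proof}

\subsection{Proof of Lemma \ref{split}}\label{proof_split}
After a translation and a dilation, we may assume that $Q=[-\frac12,\frac12)$, $f=f\chi_Q$ and $\|f\|_p\le2$. Call $I\in\I$ \emph{long} if $|I|\ge2$, and \emph{short} otherwise. The endpoints of a long interval are integers, so they lie in $\Lambda$. Define
$$ \tau_I(\xi)=\min\{1,\dist(\xi,\R\setminus I)\}\quad(I\text{ long}),\qquad m=1-\sum_{I\text{ long}}\tau_I , $$
and set $g_Q=T_mf$ and $b_Q=f-g_Q$.

The function $m$ is $1$-Lipschitz with values in $[0,1]$, and it vanishes outside $\Lambda^*$. Indeed, if $\xi\notin\Lambda^*$, then the integer $n=\lfloor\xi\rfloor$ is not in $E$, so it is interior to some $I\in\I$. Being dyadic, $I$ must be long and contain $[n,n+1)$. Its endpoints lie in $\Lambda$, so $\tau_I(\xi)=1$. By Plancherel's theorem and Lemma \ref{bonami}, applied to $f(y)$ and $yf(y)$, we obtain
$$ \int_\R|g_Q(x)|^2(1+x^2)\,dx\le\|m\widehat f\,\|_2^2+\|(m\widehat f\,)'\|_2^2\lesssim\int_{\Lambda^*}\big(|\widehat f\,|^2+|(\widehat f\,)'|^2\big)\lesssim K^2 . $$
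This is \eqref{good}.

Now fix $x\notin3Q$ and put $u(y)=f(y)/(x-y)^2$, so that $\|u\|_p\lesssim\omega_Q(x)$. If $\psi$ has compact support and $\psi''$ is a finite measure, two integrations by parts in the formula for the kernel of $T_\psi$ give
\begin{equation}\label{parts}
T_\psi f(x)=-\frac1{4\pi^2}\int_\R e^{2\pi ix\xi}\,\widehat u(\xi)\,\psi''(d\xi).
\end{equation}
If $I$ is short, then $P_Ib_Q=0$. If $I=[\alpha,\beta)$ is long, then $P_Ib_Q=T_{\tau_I}f$ and $\tau_I''=\delta_\alpha-\delta_{\alpha+1}-\delta_{\beta-1}+\delta_\beta$, whence
\begin{equation}\label{four}
|P_Ib_Q(x)|\le|\widehat u(\alpha)|+|\widehat u(\alpha+1)|+|\widehat u(\beta-1)|+|\widehat u(\beta)| .
\end{equation}
Each point of $\Lambda$ occurs at most once as $\alpha$ and at most once as $\beta$. So Lemma \ref{bonami} gives $Sb_Q(x)\lesssim K\|u\|_p\lesssim K\omega_Q(x)$, which is \eqref{bad}. \qed

\section{Proof of Theorem \ref{p-p}}\label{proof_p}

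For the upper estimate, let $1<p\le3/2$ and $r=(1+p)/2$, so that $K_r=2K_p$. Split $f\in L^p\cap L^2$ at height $\lambda$. Theorem \ref{weak} with exponent $r$ and the $L^2$ bound give
$$ |\{Sf>2K_r\lambda\}|\lesssim\lambda^{-r}\int_{|f|>\lambda}|f|^r+\lambda^{-2}\int_{|f|\le\lambda}|f|^2 . $$
Integrating against $p\lambda^{p-1}d\lambda$, we find
$$ \|Sf\|_p\lesssim K_r\Big(\frac1{p-r}+\frac1{2-p}\Big)^{1/p}\|f\|_p\lesssim K_p^2\|f\|_p . $$
The range $3/2\le p\le2$ follows from the Riesz-Thorin theorem for $f\mapsto(P_If)_{I\in\I}$.

For the lower estimate we use Bourgain's example, as in \cite{Bourgain, Bakas}. Fix a Schwartz function $\eta$ with $\widehat\eta=1$ on $[0,1]$, and put $n=\lceil p'\rceil$ and $f(x)=2^n\eta(2^nx)$. Then $\|f\|_p=2^{n/p'}\|\eta\|_p\lesssim1$. For $1\le l<k\le n$ we have $\widehat f=1$ on $I^+_{k,l}$, so
$$ \int_0^1|P_{I^+_{k,l}}f|=\int_0^1\frac{|\sin(\pi2^{l-1}x)|}{\pi x}\,dx\gtrsim l . $$
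By the inequalities of H\"older and Minkowski,
$$ \|Sf\|_p\ge\int_0^1Sf\gtrsim\Big(\sum_{1\le l<k\le n}l^2\Big)^{1/2}\gtrsim n^2\ge(p-1)^{-2}. $$
This completes the proof of Theorem \ref{p-p}. \qed

\section{Proof of Theorem \ref{weighted}}\label{proof_w}

By density, it suffices to consider bounded $f$ with compact support. As in \cite{TW}, we first separate the two jumps of $\chi_I$. For $I=[\alpha,\beta)\in\I$ and $c\in\{\alpha,\beta\}$, put
$$ \theta_{I,c}(\xi)=\Big(1-\frac{|\xi-c|}{|I|}\Big)\chi_I(\xi),\qquad\widetilde Sf=\Big(\sum_{I,c}|T_{\theta_{I,c}}f|^2\Big)^{1/2}. $$
Since $\theta_{I,\alpha}+\theta_{I,\beta}=\chi_I$, we have $Sf\le\sqrt2\,\widetilde Sf$ and $\|\widetilde Sf\|_2\le\|f\|_2$.

Theorem \ref{weak} also holds for $\widetilde S$. Only \eqref{bad} needs to be checked. If $I$ is long and $\theta$ is the affine function equal to $\theta_{I,c}$ on $I$, then $(\theta\tau_I)''=\theta\tau_I''+2\theta'\tau_I'$. The last term is bounded by $1$ and supported in $[\alpha,\alpha+1]\cup[\beta-1,\beta]$. By \eqref{parts}, it adds at most $\|\widehat u\|_{L^2(I\cap\Lambda^*)}$ to the right side of \eqref{four}, and Lemma \ref{bonami} applies as before.

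\subsection{An oscillation estimate}
Write $M_pf=M(|f|^p)^{1/p}$. We claim that if $|Q|$ is a power of $2$ and $f$ vanishes on $3Q$, then
\begin{equation}\label{osc}
\widetilde Sf(x)\lesssim\widetilde Sf(x')+KM_pf(x')\qquad(x,x'\in Q).
\end{equation}
The derivative of $e_{-c}T_{\theta_{I,c}}f$ has modulus $2\pi|T_{\gamma_I}f|$, where
$$ \gamma_I(\xi)=|I|^{-1}(\xi-\alpha)(\beta-\xi)\chi_I(\xi) . $$
By Minkowski's inequality, it is thus enough to show that $Df:=(\sum_I|T_{\gamma_I}f|^2)^{1/2}$ satisfies $Df\lesssim K|Q|^{-1}M_pf(x')$ on $Q$. Split $\R\setminus3Q$ into intervals $J$ with $|J|=\dist(J,Q)=2^j|Q|$, two for each $j\ge0$. Since $\langle f\rangle_{p,J}\le3M_pf(x')$, the claim follows by summing the estimates
\begin{equation}\label{annulus}
D(f\chi_J)(z)\lesssim K|J|^{-1}\langle f\rangle_{p,J}\qquad(z\in Q).
\end{equation}

To prove \eqref{annulus}, we may rescale so that $|J|=1$, and assume $f=f\chi_J$. If $I$ is short, then $|T_{\gamma_I}f(z)|\le\|\widehat f\,\|_{L^2(I)}$, and $I\subset\Lambda^*$ because $m=1$ on $I$. If $I$ is long, we use \eqref{parts} with $\gamma_I''=\delta_\alpha+\delta_\beta-2|I|^{-1}\chi_I$. The kernel of $P_I$ is $(e_\beta(y)-e_\alpha(y))/(2\pi iy)$, so
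$$ |T_{\gamma_I}f(z)|\le\sum_{\nu=2}^3\big(|\widehat{u_\nu}(\alpha)|+|\widehat{u_\nu}(\beta)|\big),\qquad u_\nu(y)=\frac{f(y)}{(z-y)^\nu}. $$
As $|u_\nu|\le|f|$, Lemma \ref{bonami} gives \eqref{annulus}.

\subsection{A stopping time argument}
We follow Lerner and S. Ombrosi \cite{LO}. For an interval $Q$ whose length is a power of $2$, let
$$ B_Q=\big\{x\in Q: K^{-1}\widetilde S(f\chi_{3Q})(x)+M_p(f\chi_{3Q})(x)>C_0\langle f\rangle_{p,3Q}\big\}. $$
By the weak type bounds for $\widetilde S$ and $M$, we can fix an absolute constant $C_0$ so that $|B_Q|\le|Q|/8$ for all such $Q$. Among the intervals obtained from $Q$ by repeated bisection, let $R$ range over the maximal ones with $|R\cap B_Q|>|R|/4$. They cover $B_Q$ up to a null set, and they satisfy $\sum|R|\le|Q|/2$ and $|R\cap B_Q|\le|R|/2$.

Each $R$ therefore contains a point $x'\notin B_Q\cup B_R$. At this point we have $\langle f\rangle_{p,3R}\le M_p(f\chi_{3Q})(x')\lesssim\langle f\rangle_{p,3Q}$, and hence
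$$ \widetilde S(f\chi_{3Q\setminus3R})(x')\le\widetilde S(f\chi_{3Q})(x')+\widetilde S(f\chi_{3R})(x')\lesssim K\langle f\rangle_{p,3Q}. $$
By \eqref{osc}, the same bound for $\widetilde S(f\chi_{3Q\setminus3R})$ holds throughout $R$. So, with $C$ absolute,
$$ \widetilde S(f\chi_{3Q})\chi_Q\le CK\langle f\rangle_{p,3Q}\chi_Q+\sum_R\widetilde S(f\chi_{3R})\chi_R\quad\text{a.e.} $$
Iterate this, starting from any $Q_0=[-2^n,2^n)$ that contains the support of $f$. We obtain a family $\mathcal Q$ of intervals such that
\begin{equation}\label{sparse}
Sf\lesssim K\sum_{Q\in\mathcal Q}\langle f\rangle_{p,3Q}\chi_Q\quad\text{a.e. on }Q_0 ,
\end{equation}
and such that the sets $G_Q=Q\setminus\bigcup R$, $Q\in\mathcal Q$, are disjoint with $|G_Q|\ge|Q|/2$. Bounds of the form \eqref{sparse} for $S$ were first proved in \cite{BCDFPV}.

\subsection{Conclusion}
It remains to apply the usual argument for sparse operators; compare \cite{CMP}. Let $\sigma=w^{-1}$. We need two standard facts. First, for any weight $v$ on the line, the non-centred maximal operator $M^v$ of the measure $v\,dx$ is bounded on $L^s(v)$, $s>1$, with a constant depending only on $s$. Second, there is an absolute $c_0\in(0,1]$ such that the reverse H\"older inequality $\langle\sigma^t\rangle_J^{1/t}\le2\langle\sigma\rangle_J$ holds on all intervals $J$, with $t=1+c_0/[w]_{A_2}$; see \cite{HP}.

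Choose $p=3t/(1+2t)\in(1,3/2)$, so that $K\lesssim[w]_{A_2}$, and put $F=|f|w$ and $F^*=(M^\sigma(F^{3/2}))^{2/3}$. Then $\|F^*\|_{L^2(\sigma)}\lesssim\|F\|_{L^2(\sigma)}=\|f\|_{L^2(w)}$. H\"older's inequality, applied to $|f|^p=(F^{3/2}\sigma)^{2p/3}\sigma^{p/3}$, gives
$$ \langle f\rangle_{p,3Q}\le\langle F^{3/2}\sigma\rangle_{3Q}^{2/3}\,\langle\sigma^t\rangle_{3Q}^{1/(3t)}\lesssim\langle\sigma\rangle_{3Q}\inf_QF^* . $$
Hence, for $h\ge0$ with $\|h\|_{L^2(w)}=1$, \eqref{sparse} yields
\begin{align*}
\int_{Q_0}(Sf)\,hw&\lesssim K\sum_{Q\in\mathcal Q}\langle\sigma\rangle_{3Q}\langle w\rangle_Q\,|Q|\,\inf_QF^*\,\inf_QM^wh
\lesssim[w]_{A_2}^2\sum_{Q\in\mathcal Q}\int_{G_Q}F^*\,M^wh\\
&\le[w]_{A_2}^2\|F^*\|_{L^2(\sigma)}\|M^wh\|_{L^2(w)}\lesssim[w]_{A_2}^2\|f\|_{L^2(w)} .
\end{align*}
Letting $Q_0$ increase to $\R$ proves Theorem \ref{weighted}. \qed

\section{A further remark}\label{remarks}

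The proofs extend to lacunary sets of any order $N\ge1$. Let $E$ consist of $0$ and the numbers whose modulus is a sum of at most $N$ distinct powers of $2$, and let $S_N$ be the associated Littlewood-Paley operator. Again $2E=E$, and the components of $\R\setminus E$ are the interiors of dyadic intervals, namely $\pm(s,s+2^{k_N})$ with $s=2^{k_1}+\dots+2^{k_N}$ and $k_1>\dots>k_N$.

Applying \eqref{blocks} $N$ times, to the non-negative and the negative frequencies separately, proves Lemma \ref{bonami} with $K=(p-1)^{-N/2}$. The proofs of the upper estimates use nothing else about $E$. For the lower estimate, take $n=\lceil p'\rceil+N$ in Section \ref{proof_p} and sum $(k_N+1)^2$ over $n>k_1>\dots>k_N\ge0$; the sum has order $n^{N+2}$. Thus, with constants now depending on $N$,
$$ \|S_N\|_{L^p(\R)\to L^p(\R)}\sim(p-1)^{-1-N/2}\quad(1<p\le2),\qquad\|S_N\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^{1+N/2}. $$
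For $N=1$ these are the estimates of Bourgain \cite{Bourgain} and Lerner \cite{Lerner}, and for $N\ge2$ they are those stated in \cite[Section 4.2]{Bakas}.

\end{document}
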